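\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bff}{\mathbf f}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Gevrey stability of the hydrostatic approximation]{A short proof of Gevrey $\frac32$ stability of the hydrostatic approximation in a thin domain}
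\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of C.~Wang and Y.~Wang: for convex data of Gevrey class $\frac32$ in $x$ and Sobolev class in $y$, the anisotropic Navier--Stokes system converges to the hydrostatic Navier--Stokes/Prandtl system at rate $\e^2$. The vorticity created at the walls is controlled by an energy estimate in $H^{-2}$, which replaces the construction of boundary correctors. The resulting linear estimate also yields the hydrostatic solution, so no earlier well-posedness result for the limit system is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and related results}
A two-dimensional viscous flow in a channel of width $\e\in(0,1]$, with viscosity $\e^2$, is described after rescaling by the following system in $\cS=\T\times(0,1)$:
\begin{equation}\label{ANS}
\left\{
\begin{aligned}
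&\pa_tu^\e+u^\e\pa_xu^\e+v^\e\pa_yu^\e-\Delta_\e u^\e+\pa_xp^\e+\kappa=0,\\
&\e^2(\pa_tv^\e+u^\e\pa_xv^\e+v^\e\pa_yv^\e-\Delta_\e v^\e)+\pa_yp^\e=0,\\
&\pa_xu^\e+\pa_yv^\e=0,\qquad (u^\e,v^\e)|_{y=0,1}=0,\qquad (u^\e,v^\e)|_{t=0}=(u_0,v_0).
\end{aligned}
\right.
\end{equation}
Here $\Delta_\e=\e^2\pa_x^2+\pa_y^2$, the function $p^\e$ is periodic in $x$, and the constant $\kappa$ is the mean pressure gradient. The formal limit is the hydrostatic Navier--Stokes/Prandtl system
\begin{equation}\label{HNS}
\left\{
\begin{aligned}
&\pa_tu_p+u_p\pa_xu_p+v_p\pa_yu_p-\pa_y^2u_p+\pa_xp_p+\kappa=0,\qquad \pa_yp_p=0,\\
&\pa_xu_p+\pa_yv_p=0,\qquad (u_p,v_p)|_{y=0,1}=0,\qquad u_p|_{t=0}=u_0.
\end{aligned}
\right.
\end{equation}

The vertical velocity costs one $x$-derivative, and Renardy \cite{R} showed that this can make \eqref{HNS} linearly ill-posed. For small analytic data, Paicu, Zhang and Zhang \cite{PZZ} proved global existence and convergence. Without viscosity, convexity in $y$ removes the loss of derivatives \cite{B,MW}. With viscosity, the vorticity created at the walls interferes with this mechanism. G\'erard-Varet, Masmoudi and Vicol \cite{GMV} treated \eqref{HNS} for convex data of Gevrey class $\frac98$ and conjectured that the right index is $\frac32$. Wang, Wang and Zhang \cite{WWZ} proved convergence in the class $\frac98$.

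The index $\frac32$ was reached by G\'erard-Varet, Iyer and Maekawa \cite{GIM} for the linearization of \eqref{HNS} at a shear flow, and by Wang and Wang \cite{WW} for the nonlinear convergence problem. The proof in \cite{WW} adapts the scheme of G\'erard-Varet, Maekawa and Masmoudi \cite{GMM} for Prandtl expansions. It solves a problem with slip conditions, and then adds three correctors for each wall: an explicit half-space Stokes solution, a transport corrector and a remainder. The no-slip condition is restored by inverting a boundary operator. The proof also uses a second-order approximate solution and a nonlocal boundary condition for the vorticity. The existence of $u_p$ is left to the reader there.

The proof below splits the vorticity once and estimates the two parts by integration by parts in $\cS$. It needs no explicit solution, no transform in time, no boundary operator and no second-order expansion. It includes the construction of $u_p$.

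\subsection{Statement of the main result}
We give $\T=\mathbb R/2\pi\mathbb Z$ total mass one and put $\Lambda=\langle D_x\rangle$. Assume that, for some $\tau_0\in(0,1]$ and $c_0>0$,
\begin{align}
&e^{\tau_0\Lambda^{2/3}}\pa_y^ju_0\in L^2(\cS),\qquad 0\le j\le3,\label{H1}\\
&\pa_xu_0+\pa_yv_0=0,\qquad (u_0,v_0)|_{y=0,1}=0,\label{H2}\\
&\pa_y^2u_0|_{y=0,1}=\int_0^1\big(\pa_y^2u_0-\pa_x(u_0^2)\big)\,dy-\int_\cS\pa_y^2u_0\,dxdy+\kappa,\label{H3}\\
&\inf_\cS\pa_y^2u_0\ge2c_0.\label{H4}
\end{align}

\begin{theorem}\label{main}
Let $\kappa\in\mathbb R$ and assume \eqref{H1}--\eqref{H4}. There are $T,C>0$, independent of $\e$, with the following properties.
\begin{enumerate}
\item System \eqref{HNS} has a unique solution on $[0,T]$ such that
\begin{equation}\label{class}
\pa_y^2u_p\ge c_0,\qquad e^{\frac{\tau_0}4\Lambda^{2/3}}u_p\in L^\infty_tH^3_yL^2_x\cap H^1_tH^2_yL^2_x.
\end{equation}
\item For every $\e\in(0,1]$, system \eqref{ANS} has a unique strong solution on $[0,T]$, and
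\[
\sup_{0\le t\le T}\|(u^\e-u_p,\ \e v^\e-\e v_p)\|_{L^2(\cS)\cap L^\infty(\cS)}\le C\e^2.
\]
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{WW} is contained in the case $\kappa=0$, $\tau_0=1$. Indeed, its regularity assumption implies \eqref{H1} by the Poincar\'e inequality and interpolation.

\begin{remark}
We include $\kappa$ for the following reason. The $x$-average of \eqref{H3} is $\kappa=\int_\T\pa_y^2u_0(x,0)\,dx$, which is positive by \eqref{H4}. So the compatibility and convexity conditions of \cite{WW}, read literally, cannot hold together: the flow has to be driven by a mean pressure gradient. Our proof makes no use of this observation, and it is the same for every $\kappa$. For $\kappa>0$, examples of data are
\[
u_0=\tfrac\kappa2y(y-1)+g_1(y)\cos\vartheta(x)+g_2(y)\sin\vartheta(x).
\]
Here $\vartheta$ is any real periodic function of Gevrey class $\frac32$. The functions $g_1,g_2\in C_c^\infty(0,1)$ are odd about $y=\frac12$, small in $C^2$, and orthogonal with equal norms in $L^2$.
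\end{remark}

\subsection{Sketch of the proof}
Everything rests on one estimate for the linearization at a convex flow $U$. Up to lower order terms, the vorticity $\om=\Delta_\e\phi$ solves
\[
\cT\om=\pa_y^2U\,\pa_x\phi,\qquad \cT=\pa_t+U\pa_x-\Delta_\e.
\]
We use Gevrey norms whose radius decreases at a large speed $\la$. Below, $\tn{\cdot}_r$ is such a norm, with $r$ additional $x$-derivatives, taken in $L^2$ in time.

\begin{enumerate}
\item \textbf{Splitting.} Write $\om=w+b$, where $w$ vanishes on the walls and $\cT b=0$. Let $\phi=\phi_w+\phi_b$ be the corresponding splitting of the stream function.

\item \textbf{The interior part.} When we test with $w/\pa_y^2U$, the term $\pa_x\phi_w$ cancels. This gives $\la\tn{w}_{7/3}^2\le C\tn{\phi_b}_{8/3}^2+\cdots$.

\item \textbf{The boundary part.} We test $\cT b=0$ with the solution of the clamped problem $\Delta_\e^2\psi=b$. The only boundary term involves $\pa_y\phi_b$, which the no-slip condition expresses through $\pa_y\phi_w$. The transport term carries three powers of the distance to the walls, and these pay for its $x$-derivative. We obtain $\tn{\phi_b}_{8/3}\le C\tn{w}_{7/3}+\cdots$, and the estimate closes for large $\la$.

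\item \textbf{The nonlinear problems.} A contraction argument gives $u^\e-u_p$, and Newton's method gives $u_p$.
\end{enumerate}

The multiplier in (2) is the hydrostatic trick of \cite{G,MW,GMV}. Separating a part of the vorticity that vanishes on the walls is an idea from \cite{CLWZ,CWZ,GMM,WW}, and a boundary part without stretching term appears, for shear flows, in \cite{GIM}. That the distance to the wall can be traded for tangential regularity is used in \cite{GMV,GMM,WW}. Our main exponents are those of \cite{WW}, and we compare $u^\e$ directly with $u_p$ as in \cite{WWZ}. Newton's method with a shrinking radius goes back to Kolmogorov; see also \cite{N}. The main new point is step (3). Its tools, the Caccioppoli and Rellich arguments, are classical.

\subsection{Notations}
\begin{itemize}
\item[-] $\na_\e=(\e\pa_x,\pa_y)$ and $\operatorname{curl}_\e\bff=\pa_yf_1-\e\pa_xf_2$.
\item[-] $\sigma(y)=y(1-y)$. The walls are the lines $y=0$ and $y=1$.
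\item[-] Velocity fields are written $\bu=(u,\e v)$, and $B(\bu,\bu')=(u\pa_x+v\pa_y)\bu'=\e^{-1}\bu\cdot\na_\e\bu'$.
\item[-] $Q(f,g)=f\pa_xg-\big(\int_0^y\pa_xf\,dy'\big)\pa_yg$.
\item[-] $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscript refer to $L^2$.
\end{itemize}

\section{Gevrey norms and preliminary lemmas}

Let $0<\rho\le1$, $\la\ge1$ and $0<T\le\rho/\la$. Constants $C$ never depend on $\e,\rho,\la,T$. For $t\in[0,T]$ set
\[
A_r=\Lambda^re^{(\rho-\la t)\Lambda^{2/3}},\qquad |f|_r=\|A_rf\|_{L^2(\T)},\qquad \|f\|_r=\|A_rf\|_{L^2(\cS)},\qquad \langle f,g\rangle_r=\langle A_rf,A_rg\rangle,
\]
and
\[
\|f\|_{r,j}=\sum_{i\le j}\|\pa_y^if\|_r,\qquad \|f\|_{r,\pa}^2=|f(\cdot,0)|_r^2+|f(\cdot,1)|_r^2.
\]
Triple bars denote the $L^2(0,T)$ norms of these quantities; for instance, $\tn{f}_r^2=\int_0^T\|f\|_r^2\,dt$. We have
\begin{equation}\label{dt}
\langle\pa_tf,f\rangle_r=\frac12\frac d{dt}\|f\|_r^2+\la\|f\|_{r+1/3}^2.
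\end{equation}
Since the weight decreases in time and $T\le1$,
\begin{equation}\label{int}
\sup_t\|f\|_{r,j}\le\tn{\pa_tf}_{r,j}\qquad\text{if }f|_{t=0}=0.
\end{equation}

\begin{lemma}\label{prod}
For $0\le r\le6$ and real functions $f,g$ on $\T$,
\begin{gather}
|gf|_r\le C|g|_{r+1}|f|_r,\qquad |gf|_r\le C\big(|g|_1|f|_r+|g|_r|f|_1\big),\label{P1}\\
\|\Lambda^{-1/3}[A_r,g]\pa_xf\|\le C|g|_{r+3}|f|_{r+1/3},\qquad \|[\Lambda^{1/3},g]f\|\le C\|g\|_{H^1}\|f\|,\label{P2}\\
\Big|\int_\T A_r(g\pa_xf)\,A_rf\,dx\Big|\le C|g|_{r+3}|f|_{r+1/3}^2.\label{P3}
\end{gather}
\end{lemma}

\begin{proof}
Let $m_r$ be the symbol of $A_r$ and let $k=j+l$. Since $\langle\cdot\rangle^{2/3}$ is subadditive,
\[
m_r(k)\le C\big(m_0(j)m_r(l)+m_r(j)m_0(l)\big)\le Cm_r(j)m_r(l).
\]
For $\xi$ between $l$ and $k$ we have $|m_r'(\xi)|\le C\langle\xi\rangle^{-1/3}m_r(\xi)\le C\langle j\rangle^{1/3}\langle l\rangle^{-1/3}m_r(j)m_r(l)$. Hence
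\[
\langle k\rangle^{-1/3}|l|\,|m_r(k)-m_r(l)|\le Cm_{r+5/3}(j)\,m_{r+1/3}(l).
\]
Also $|\langle k\rangle^{1/3}-\langle l\rangle^{1/3}|\le|j|^{1/3}$. Young's convolution inequality and $\|\hat g\|_{\ell^1}\le C\|g\|_{H^{2/3}}$ now give \eqref{P1} and \eqref{P2}. For \eqref{P3}, commute $A_r$ with $g$ and integrate by parts.
\end{proof}

For $\e>0$, let $\cH_\e$ be the space of fields $\bu\in L^2(\cS)^2$ that satisfy $\na_\e\cdot\bu=0$ and are tangent to the walls. Let $\cH_0$ be the space of scalar functions $u\in L^2(\cS)$ with $\pa_x\int_0^1u\,dy=0$. Denote by $\PP_\e$ the orthogonal projection onto $\cH_\e$. It removes the pressure term; in particular,
\[
\PP_0u=u-\int_0^1u\,dy+\int_\cS u\,dxdy,\qquad \pa_y\PP_0=\pa_y.
\]
For $\e\ge0$, the Stokes operator $L_\e=-\PP_\e\Delta_\e$ is the positive self-adjoint operator associated with the form $\|\na_\e u\|^2$ on the elements of $\cH_\e$ that vanish on the walls. Both $\PP_\e$ and $L_\e$ act separately on each Fourier mode in $x$.

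\begin{lemma}\label{stokes}
Let $0\le\e\le1$. The solution of $\pa_tu+L_\e u=\PP_\e g$, $u|_{t=0}=0$, satisfies
\[
\sup_t\|\na_\e u\|_r^2+\la\tn{u}_r^2+\tn{\pa_tu}_r^2+\tn{L_\e u}_r^2\le C\tn{g}_r^2.
\]
Moreover, $\|u\|_{r,2}\le C\|L_0u\|_r$ on the domain of $L_0$.
\end{lemma}

\begin{proof}
Squaring the equation, mode by mode, and using \eqref{dt}, we get
\[
\|\pa_tu\|_r^2+\|L_\e u\|_r^2+\frac d{dt}\|\na_\e u\|_r^2+2\la\|\na_\e u\|_{r+1/3}^2=\|\PP_\e g\|_r^2.
\]
The first claim follows by the Poincar\'e inequality. On the zero mode, $L_0u=-\pa_y^2u$. On any other mode, $\pa_y^2u=m-L_0u$ with $m$ independent of $y$. Since $\int_0^1\sigma\pa_y^2u\,dy=-2\int_0^1u\,dy=0$, we find $m=6\int_0^1\sigma L_0u\,dy$. This proves the second claim.
\end{proof}

\section{Linearized equations and error equations}

\subsection{Linearized equations}
Put
\[
[U]_r=\sup_t\|U\|_{r,3}+\tn{\pa_tU}_{r,2}.
\]
Given $K\ge1$, we call $U$ \emph{admissible} if $U(t)\in\cH_0$, $U$ vanishes on the walls, and
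\[
[U]_6\le K,\qquad a:=\pa_y^2U\ge c_0.
\]
From now on constants may depend on $K$ and $c_0$. Set $V=-\int_0^y\pa_xU\,dy'$ and $\bU=(U,\e V)$. Both components vanish on the walls, so Sobolev embedding in $y$ gives
\begin{equation}\label{coef}
\sup_{t,y}\big(|U/\sigma|_6+|\pa_yU|_6+|a|_6+|V/\sigma|_5\big)\le C.
\end{equation}
The linearization of \eqref{ANS} at $\bU$ is
\begin{equation}\label{lin}
\pa_t\bu+L_\e\bu+\PP_\e M\bu=\PP_\e\bff,\qquad \bu|_{t=0}=0,\qquad M\bu:=B(\bU,\bu)+B(\bu,\bU).
\end{equation}
By \eqref{P1} and \eqref{coef}, $\|M\bu\|_r\le C\e^{-1}\|\na_\e\bu\|_r$ for $0\le r\le3$. So for fixed $\e>0$ and $\tn{\bff}_r<\infty$, Lemma \ref{stokes} and Picard iteration give a unique solution on $[0,T]$. By the $H^2$ regularity of the Stokes operator, it satisfies
\begin{equation}\label{reg}
A_r\bu\in L^2_tH^2(\cS),\qquad A_r\pa_t\bu\in L^2_tL^2(\cS).
\end{equation}
We use \eqref{reg} only to justify computations.

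\subsection{Error equations}
Suppose that $U=u_p$ is an admissible solution of \eqref{HNS}, and set
\[
q=\int_0^y(\pa_t+U\pa_x+V\pa_y-\Delta_\e)V\,dy',\qquad \bff^\e=\e^2(\pa_x^2U+\pa_xq,\ 0).
\]
Then
\[
\pa_t\bU-\Delta_\e\bU+B(\bU,\bU)+\na_\e(p_p/\e)+(\kappa,0)=(-\e^2\pa_x^2U,\ \e\pa_yq)=\na_\e(\e q)-\bff^\e.
\]
Hence \eqref{ANS} is equivalent to the following problem for $\bu=(u^\e-u_p,\e v^\e-\e v_p)$:
\begin{equation}\label{err}
\pa_t\bu+L_\e\bu+\PP_\e M\bu=\PP_\e\big(\bff^\e-B(\bu,\bu)\big),\qquad \bu|_{t=0}=0.
\end{equation}
The bound $[U]_6\le K$ and \eqref{P1} give $\tn{q}_3\le C$. Therefore
\begin{equation}\label{res}
\tn{\bff^\e}_2\le C\e^2.
\end{equation}

\subsection{Equation of the vorticity}
Let $\bu=(u,\e v)$ solve \eqref{lin}. The flux $c(t)=\int_0^1u\,dy$ does not depend on $x$. Define $\phi=\int_0^y(u-c)\,dy'$ and $\om=\operatorname{curl}_\e\bu$. Then
\begin{equation}\label{stream}
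\bu=(\pa_y\phi+c,\ -\e\pa_x\phi),\qquad \Delta_\e\phi=\om,\qquad \phi|_{y=0,1}=0,\qquad \pa_y\phi|_{y=0,1}=-c.
\end{equation}
With $\Omega=\operatorname{curl}_\e\bU$, the curl of $M\bu$ is $U\pa_x\om+V\pa_y\om+u\pa_x\Omega+v\pa_y\Omega$, and $\pa_y\Omega=a+\e^2\pa_x^2U$. Thus
\begin{equation}\label{vort}
\cT\om=a\,\pa_x\phi+F,\qquad \cT=\pa_t+U\pa_x-\Delta_\e,
\end{equation}
where
\[
F=\operatorname{curl}_\e\bff-\pa_y(V\om)-\om\,\pa_xU-u\,\pa_x\Omega-\e^2v\,\pa_x^2U.
\]
All lower order terms are controlled by
\[
N(t)=\|\bu\|_2+\|\sigma\na_\e\bu\|_2.
\]
Indeed, by \eqref{coef} each of $U$, $\pa_xU$ and $V$ supplies a factor $\sigma$. So \eqref{P1} and the Poincar\'e inequality give
\begin{equation}\label{F}
|\langle A_2F,z\rangle|\le C\big(\|\bff\|_2+N\big)\|\na_\e z\|,\qquad z\in H^1_0(\cS).
\end{equation}
Likewise, since $M\bu=U\pa_x\bu+V\pa_y\bu+u\pa_x\bU+v\pa_y\bU$, $\|v\|_1\le\|u\|_2$ and $\e\|v\|_2\le\|\bu\|_2$,
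\begin{equation}\label{M}
\|M\bu\|_1+\e\|M\bu\|_2\le CN.
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{The key estimates}
Define
\[
Z(\bu)=\sup_t\big(\|\na_\e\bu\|_1+\e\|\na_\e\bu\|_2\big).
\]

\begin{proposition}\label{key}
There is $\la_0=\la_0(K,c_0)$ such that, for $\la\ge\la_0$, $\e\in(0,1]$ and admissible $U$, the solution of \eqref{lin} satisfies
\[
Z(\bu)+\tn{\pa_t\bu}_1\le C\tn{\bff}_2.
\]
\end{proposition}

\begin{proposition}\label{hydro}
Assume \eqref{H1}--\eqref{H4}. There are $K$ and $T$ such that \eqref{HNS} has an admissible solution on $[0,T]$, with $\rho=\tau_0/2$, $\la=\la_0(K,c_0)$ and $0<T\le\tau_0/(4\la)$.
\end{proposition}

Proposition \ref{key} is proved in Sections \ref{s5}--\ref{s7}. Proposition \ref{hydro} is deduced from it in Section \ref{s8}.

\subsection{Proof of the theorem}
Take $U=u_p$ from Proposition \ref{hydro}. It satisfies \eqref{class}. For fields that vanish on the walls we have $\sup_y|\bu|_r\le\|\pa_y\bu\|_r$. So the second inequality in \eqref{P1} yields
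\[
\|B(\bu,\bu')\|_2\le C\e^{-1}\big(\|\na_\e\bu\|_1\|\na_\e\bu'\|_2+\|\na_\e\bu\|_2\|\na_\e\bu'\|_1\big)\le C\e^{-2}Z(\bu)Z(\bu').
\]
Let $\mathcal G$ be the solution operator of \eqref{lin}. By Proposition \ref{key} and \eqref{res},
\[
Z(\mathcal G\bff^\e)\le C_1\e^2,\qquad Z\big(\mathcal GB(\bu,\bu')\big)\le C_1T^{1/2}\e^{-2}Z(\bu)Z(\bu').
\]
Decrease $T$ so that $8C_1^2T^{1/2}\le1$. Then $\bu\mapsto\mathcal G(\bff^\e-B(\bu,\bu))$ is a contraction of the ball $Z(\bu)\le2C_1\e^2$. Its fixed point solves \eqref{err}, and
\[
\|\bu\|_{L^2\cap L^\infty}\le C\sup_y|\bu|_1\le CZ(\bu)\le C\e^2.
\]
In the variables $(x/\e,y)$, the field $(u^\e/\e,v^\e)$ solves the usual two-dimensional Navier--Stokes equations with a constant force. Its uniqueness, even in $L^\infty_tL^2\cap L^2_tH^1$, is classical \cite[Chapter III]{T}.

It remains to prove uniqueness in part (1). Suppose that two solutions in the class \eqref{class} agree at time $t_0$. On a short interval starting at $t_0$ both are admissible, with $\rho=\tau_0/4$, some $K$, and $\la=\la_0(K,c_0)$. By the argument above, on a possibly shorter interval both are the limit of the same family of Navier--Stokes solutions, so they agree there. By continuity in time they agree on $[0,T]$. \qed

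\section{The proof of Proposition \ref{key}}\label{s5}

By density we may assume $\tn{\bff}_3<\infty$, so that \eqref{reg} holds with $r=3$. Define $w$ by the linear parabolic problem
\begin{equation}\label{w}
\cT w=a\,\pa_x\phi+F,\qquad w|_{y=0,1}=0,\qquad w|_{t=0}=0,
\end{equation}
whose right side is the given distribution $\cT\om$. Then $b=\om-w$ satisfies
\begin{equation}\label{b}
\cT b=0,\qquad b|_{t=0}=0.
\end{equation}
For fixed $\e$, the usual Galerkin construction for \eqref{w} gives $A_3w\in L^2_tH^1_0(\cS)$ and $A_3\pa_tw\in L^2_tH^{-1}(\cS)$. Hence $A_3b\in L^2_tH^1(\cS)$ and $A_3\pa_tb\in L^2_tH^{-1}(\cS)$. This justifies all the energy identities below.

Write $\phi=\phi_w+\phi_b$, where $\Delta_\e\phi_w=w$, $\Delta_\e\phi_b=b$, and both functions vanish on the walls. Integration by parts gives $\|\na_\e\phi_w\|_r+\|\pa_y^2\phi_w\|_r\le C\|w\|_r$. Consequently,
\begin{equation}\label{ell}
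\|\phi_w\|_r+\|\na_\e\phi_w\|_r+\|\pa_y\phi_w\|_{r,\pa}\le C\|w\|_r.
\end{equation}
The next two propositions hold for $\la$ large in terms of $K$ and $c_0$.

\begin{proposition}\label{pw}
The solution of \eqref{w} satisfies
\[
\la\tn{w}_{7/3}^2\le C\Big(\tn{\phi_b}_{8/3}^2+\tn{\bff}_2^2+\int_0^TN^2\,dt\Big).
\]
\end{proposition}

\begin{proposition}\label{pb}
The function $b$ in \eqref{b} satisfies
\[
\tn{\phi_b}_{8/3}+\tn{\na_\e\phi_b}_{5/2}+\tn{\sigma b}_{5/2}\le C\tn{\pa_y\phi_b}_{7/3,\pa}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key}]
Let $Y=\tn{w}_{7/3}+\tn{\bu}_1$. On the walls, $\pa_y\phi_b=-c-\pa_y\phi_w$ by \eqref{stream}. Since $c$ is independent of $x$, we have $|c|_{7/3}=|c|_1\le\|\bu\|_1$. Proposition \ref{pb} and \eqref{ell} therefore give
\[
\tn{\phi_b}_{8/3}+\tn{\bu}_2+\tn{\sigma\om}_2\le CY.
\]
The field $\sigma\bu$ vanishes on the walls, so
\[
\|\na_\e(\sigma\bu)\|_2^2=\|\na_\e\cdot(\sigma\bu)\|_2^2+\|\operatorname{curl}_\e(\sigma\bu)\|_2^2=\|\sigma'\e v\|_2^2+\|\sigma\om+\sigma'u\|_2^2.
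\]
It follows that $\int_0^TN^2\,dt\le CY^2$. Proposition \ref{pw} now reads
\[
\la\tn{w}_{7/3}^2\le C\big(Y^2+\tn{\bff}_2^2\big).
\]
Next apply Lemma \ref{stokes} with $g=\bff-M\bu$, for $r=1$ and $r=2$. By \eqref{M},
\[
Z(\bu)^2+\tn{\pa_t\bu}_1^2+\la\tn{\bu}_1^2\le C\big(Y^2+\tn{\bff}_2^2\big).
\]
Add the last two inequalities. For large $\la$ the term $CY^2$ is absorbed by the left side.
\end{proof}

\section{Estimate of the interior vorticity: Proof of Proposition \ref{pw}}\label{s6}

The function $W=A_2w$ vanishes on the walls and solves
\[
(\pa_t+\la\Lambda^{2/3}+U\pa_x-\Delta_\e)W=a\,\pa_xA_2\phi+R+A_2F,\qquad R=[A_2,a]\pa_x\phi-[A_2,U]\pa_xw.
\]
Test with $W/a$ and set $E=\int_\cS W^2/a$, which is comparable to $\|W\|^2$. We obtain
\[
\tfrac12E'+\la\|a^{-1/2}\Lambda^{1/3}W\|^2+\|a^{-1/2}\na_\e W\|^2=I_1+I_2+I_3+I_4,
\]
where
\begin{gather*}
I_1=\langle\pa_x\phi,w\rangle_2,\qquad I_2=\langle R,W/a\rangle,\qquad I_3=\langle A_2F,W/a\rangle,\\
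I_4=\frac12\int_\cS\Big(\pa_t\frac1a+\pa_x\frac Ua\Big)W^2-\Big\langle W\na_\e\frac1a,\na_\e W\Big\rangle-\la\Big\langle\Lambda^{1/3}W,\Big[\Lambda^{1/3},\frac1a\Big]W\Big\rangle.
\end{gather*}
By admissibility, $1/a$ is bounded in $L^\infty_yH^1_x$ and $\na_\e(1/a)$ is bounded in $L^2_yL^\infty_x$. Also $\|\pa_t(1/a)\|_{L^2_yL^\infty_x}\le C\|\pa_ta\|_1$. We shall use these bounds together with
\begin{equation}\label{GN}
\|W\|_{L^\infty_yL^2_x}^2\le2\|W\|\,\|\pa_yW\|\le2\|\pa_yW\|^2.
\end{equation}

\underline{Estimate of $I_1$.} Since $\langle\pa_x\phi_w,w\rangle_2=-\langle\pa_x\na_\e\phi_w,\na_\e\phi_w\rangle_2=0$,
\[
|I_1|=|\langle\pa_x\phi_b,w\rangle_2|\le\|\phi_b\|_{8/3}\|w\|_{7/3}.
\]

\underline{Estimate of $I_2$.} Both parts of \eqref{P2}, followed by \eqref{ell}, give
\[
|I_2|\le\|\Lambda^{-1/3}R\|\,\|\Lambda^{1/3}(W/a)\|\le C\big(\|\phi_b\|_{7/3}+\|w\|_{7/3}\big)\|w\|_{7/3}.
\]

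\underline{Estimate of $I_3$.} By \eqref{GN}, $\|\na_\e(W/a)\|\le C\|\na_\e W\|$. So \eqref{F} gives
\[
|I_3|\le C\big(\|\bff\|_2+N\big)\|\na_\e W\|.
\]

\underline{Estimate of $I_4$.} By \eqref{GN} and \eqref{P2},
\[
|I_4|\le C\Big(\|\pa_ta\|_1\|W\|\,\|\na_\e W\|+\|W\|^2+\|W\|^{1/2}\|\na_\e W\|^{3/2}+\la\|w\|_{7/3}\|W\|\Big).
\]

For large $\la$, Young's inequality now leads to
\[
E'+C^{-1}\la\|w\|_{7/3}^2\le C\big(\la+\|\pa_ta\|_1^2\big)E+C\big(\|\phi_b\|_{8/3}^2+\|\bff\|_2^2+N^2\big).
\]
Here $E(0)=0$ and $\int_0^T(\la+\|\pa_ta\|_1^2)\,dt\le1+K^2$. Gronwall's lemma gives the proposition, with a constant independent of $\la$. \qed

\section{Estimate of the boundary vorticity: Proof of Proposition \ref{pb}}\label{s7}

\subsection{Weighted estimates}
Each additional power of $\sigma$ gains one third of an $x$-derivative, whatever the boundary values of $b$ are.

\begin{lemma}\label{cacc}
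For large $\la$, we have $\tn{\sigma b}_{5/2}+\tn{\sigma^3b}_{19/6}\le C\tn{\na_\e\phi_b}_{5/2}$.
\end{lemma}

\begin{proof}
Let $(m,r)$ be $(2,\frac52)$ or $(3,\frac{17}6)$. From $\langle\cT b,\sigma^{2m}b\rangle_r=0$, \eqref{dt} and \eqref{P3},
\[
\frac12\frac d{dt}\|\sigma^mb\|_r^2+(\la-C)\|\sigma^mb\|_{r+1/3}^2+\|\sigma^m\na_\e b\|_r^2\le2m\|\sigma^m\pa_yb\|_r\|\sigma^{m-1}b\|_r.
\]
Hence $\tn{\sigma^mb}_{r+1/3}+\tn{\sigma^m\na_\e b}_r\le C\tn{\sigma^{m-1}b}_r$. The two cases together give
\begin{equation}\label{c1}
\tn{\sigma^3b}_{19/6}+\tn{\sigma^2\na_\e b}_{5/2}\le C\tn{\sigma b}_{5/2}.
\end{equation}
On the other hand,
\[
\|\sigma b\|_{5/2}^2=-\langle\na_\e\phi_b,\na_\e(\sigma^2b)\rangle_{5/2}\le\|\na_\e\phi_b\|_{5/2}\big(\|\sigma^2\na_\e b\|_{5/2}+2\|\sigma b\|_{5/2}\big).
\]
Integrate in time and use \eqref{c1}.
\end{proof}

\subsection{The test function}
At each time, define $\psi$, $\theta$ and $H$ by
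\[
\Delta_\e^2\psi=b,\qquad \psi|_{y=0,1}=\pa_y\psi|_{y=0,1}=0,\qquad \theta=\Delta_\e\psi,\qquad H=\phi_b-\theta.
\]
Thus $\|\theta\|$ is the $H^{-2}$ norm of $b$ associated with $\Delta_\e$. Moreover,
\begin{equation}\label{harm}
\Delta_\e H=0,\qquad H=-\theta\quad\text{on the walls}.
\end{equation}

\begin{lemma}\label{rellich}
For every $r$,
\[
\|\sigma^{-2}\psi\|_r\le C\|\theta\|_r,\qquad \|\phi_b\|_r\le\|\theta\|_r+\|\theta\|_{r,\pa},\qquad \|\theta\|_{r,\pa}^2\le12\,\|\theta\|_{r+1/6}\|\pa_y\phi_b\|_{r-1/6}.
\]
\end{lemma}

\begin{proof}
We work in $L^2(0,1)$ on one Fourier mode, so that $\Delta_\e=\pa_y^2-\alpha^2$ with $\alpha=\e|k|$. Primes denote $y$-derivatives. The first bound follows from Hardy's inequality $\|\sigma^{-2}\psi\|\le C\|\psi''\|$ and from
\[
\|\theta\|^2=\|\psi''\|^2+2\alpha^2\|\psi'\|^2+\alpha^4\|\psi\|^2.
\]
Since $H''=\alpha^2H$, the function $|H|^2$ is convex. So $\|H\|^2\le|\theta(0)|^2+|\theta(1)|^2$, which gives the second bound.

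For the third, note that $\langle H,\theta\rangle=\langle\Delta_\e H,\psi\rangle=0$. Hence $\|\theta\|$ and $\|H\|$ are at most $\|\phi_b\|\le\|\phi_b'\|$. With $\ell=2y-1$,
\[
|\theta(0)|^2+|\theta(1)|^2=\int_0^1(\ell|\theta|^2)'\,dy=2\|\theta\|^2+2\operatorname{Re}\langle\ell\phi_b',\theta\rangle-2\operatorname{Re}\langle\ell H',\theta\rangle.
\]
The boundary conditions on $\psi$ allow us to write
\[
\langle\ell H',\theta\rangle=\langle\Delta_\e(\ell H'),\psi\rangle=4\langle H'',\psi\rangle=4\langle H,\psi''\rangle.
\]
Thus $|\theta(0)|^2+|\theta(1)|^2\le12\|\theta\|\,\|\phi_b'\|$. Multiply by the weights and sum over $k$ with the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The energy estimate in $H^{-2}$}
We expand the identity $\langle\cT b,\psi\rangle_{5/2}=0$. The time derivative gives $\langle\pa_tb,\psi\rangle_{5/2}=\langle\pa_t\theta,\theta\rangle_{5/2}$. For the diffusion term, Green's formula and \eqref{harm} give
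\[
-\langle\Delta_\e b,\psi\rangle_{5/2}=-\langle\Delta_\e\phi_b,\phi_b-H\rangle_{5/2}=\|\na_\e\phi_b\|_{5/2}^2-\Big[\int_\T A_{7/3}\pa_y\phi_b\;A_{8/3}\theta\,dx\Big]_{y=0}^{y=1}.
\]
For the transport term, \eqref{P1}, \eqref{coef} and Lemma \ref{rellich} give
\[
|\langle U\pa_xb,\psi\rangle_{5/2}|\le\Big\|\frac U\sigma\,\pa_x(\sigma^3b)\Big\|_{13/6}\|\sigma^{-2}\psi\|_{17/6}\le C\|\sigma^3b\|_{19/6}\|\theta\|_{17/6}.
\]
By \eqref{dt} we arrive at
\[
\frac12\frac d{dt}\|\theta\|_{5/2}^2+\la\|\theta\|_{17/6}^2+\|\na_\e\phi_b\|_{5/2}^2\le\|\pa_y\phi_b\|_{7/3,\pa}\|\theta\|_{8/3,\pa}+C\|\sigma^3b\|_{19/6}\|\theta\|_{17/6}.
\]
Put $P=\tn{\theta}_{17/6}$, $D=\tn{\na_\e\phi_b}_{5/2}$ and $\beta=\tn{\pa_y\phi_b}_{7/3,\pa}$. Lemma \ref{rellich} gives $\tn{\theta}_{8/3,\pa}^2\le12PD$. Integrating in time and using Lemma \ref{cacc}, we get
\[
\la P^2+D^2\le C\beta\,(PD)^{1/2}+CPD.
\]
For large $\la$ this implies $P+D\le C\beta$. Finally, the same two lemmas give $\tn{\phi_b}_{8/3}+\tn{\sigma b}_{5/2}\le C(P+D)$. \qed

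\section{Construction of the hydrostatic solution: Proof of Proposition \ref{hydro}}\label{s8}

For $U(t)\in\cH_0$ vanishing on the walls, the equations in \eqref{HNS} are equivalent to
\[
\cR(U):=\pa_tU+L_0U+\PP_0Q(U,U)+\kappa=0.
\]
We solve this by Newton's method, which tolerates a finite loss of $x$-derivatives in the linear problem.

\subsection{The linear problem}

\begin{lemma}\label{lin0}
Let $U$ be admissible and $\la\ge\la_0$. Suppose that $f|_{t=0}=0$ and $G:=\tn{\pa_tf}_{2,1}<\infty$. Then the problem
\begin{equation}\label{h}
\pa_th+L_0h=\PP_0g,\qquad g=f-Q(U,h)-Q(h,U),\qquad h|_{t=0}=0,
\end{equation}
has a solution with $[h]_0\le CG$.
\end{lemma}

\begin{proof}
Solve \eqref{lin} with $\bff=(f,0)$. By Proposition \ref{key} and \eqref{int}, the first components converge weakly, along a sequence $\e\to0$, to some $h$. The limit takes values in $\cH_0$, vanishes on the walls and at $t=0$, and satisfies
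\begin{equation}\label{h1}
\sup_t\|h\|_{1,1}+\tn{\pa_th}_1\le CG.
\end{equation}
Test \eqref{lin} with $(z,-\e\int_0^y\pa_xz\,dy')$, where $z\in\cH_0$ is smooth and vanishes on the walls. The fields $\pa_t\bu$, $\na_\e\bu$ and $M\bu$ are bounded in $L^2$, and the first component of $M\bu$ is $Q(U,u)+Q(u,U)$. So $h$ is a weak solution of \eqref{h}.

The rest is regularity for the Stokes problem. Write $g=g_0+\pa_yg_1$ with
\[
g_0=f-U\pa_xh-2h\,\pa_xU+\pa_yU\int_0^y\pa_xh\,dy',\qquad g_1=-Vh.
\]
Both functions vanish at $t=0$. By \eqref{h1}, \eqref{P1} and $[U]_6\le K$, we have $\tn{\pa_tg_0}_0+\tn{\pa_tg_1}_0\le CG$. Let $\zeta$ be the variational solution of $\pa_t\zeta+L_0\zeta=\PP_0\pa_tg$ with $\zeta|_{t=0}=0$. Testing with $\zeta$ gives $\tn{\zeta}_{0,1}\le CG$. The time primitive of $\zeta$ solves the same Stokes problem as $h$, so $\zeta=\pa_th$.

It follows that $\tn{\pa_t\pa_yg_1}_0\le CG$, and hence $\tn{\pa_tg}_0\le CG$. Lemma \ref{stokes}, applied to $\zeta$, and \eqref{int} give
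\[
\sup_t\|\pa_th\|_{0,1}+\tn{\pa_th}_{0,2}+\sup_t\|h\|_{0,2}\le CG.
\]
Finally, $\pa_y^3h=\pa_t\pa_yh-\pa_yg$, and $\|\pa_yg\|_0\le C(\|f\|_{0,1}+\|h\|_{1,1}+\|h\|_{0,2})\le CG$.
\end{proof}

\subsection{The iteration}
Constants may now depend on $\tau_0$. Let $\rho_n=\frac{\tau_0}2+2^{-n}\frac{\tau_0}4$, and write $[\,\cdot\,]_r^{(n)}$ for the norm $[\,\cdot\,]_r$ with $\rho=\rho_n$. Let $K=1+\|u_0\|_{6,3}$, computed at $t=0$ with $\rho=\rho_0$. This is finite because $\rho_0<\tau_0$. Fix $\la=\la_0(K,c_0)$ and let $T\le\tau_0/(4\la)$. By Sobolev embedding and \eqref{H4}, there is $\delta=\delta(c_0)\in(0,1]$ such that $u_0+h$ is admissible whenever $h(t)\in\cH_0$ vanishes on the walls and $[h]_6\le\delta$.

\underline{The first approximation.} Put $u_1=-\cR(u_0)\in\cH_0$. The function $Q(u_0,u_0)$ vanishes on the walls, and its $y$-average is $\int_0^1\pa_x(u_0^2)\,dy$. So \eqref{H3} says exactly that $u_1$ vanishes on the walls. Set
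\[
h_0=\int_0^te^{-sL_0}u_1\,ds,\qquad U_0=u_0+h_0,\qquad f_0=Q(u_0,u_0)-Q(U_0,U_0).
\]
Then $\pa_th_0+L_0h_0=u_1$, and therefore $\cR(U_0)=-\PP_0f_0$.

By \eqref{H1}, $\Lambda^6e^{\rho_0\Lambda^{2/3}}u_1$ lies in the form domain of $L_0$. Thus, with the radius frozen at $\rho_0$, the function $\pa_th_0=e^{-tL_0}u_1$ is continuous in time for $\|\cdot\|_{6,1}$ and square integrable for $\|\cdot\|_{6,2}$. Since $\pa_y^3h_0=\pa_y(\pa_th_0-u_1)$, we conclude that
\[
e_0:=[h_0]_6^{(0)}\longrightarrow0\qquad\text{as }T\to0.
\]

\underline{The induction.} Suppose that $U_n$ is admissible for $\rho=\rho_n$ and that $\cR(U_n)=-\PP_0f_n$ with $f_n|_{t=0}=0$. Let $h_{n+1}$ be given by Lemma \ref{lin0} with $(U,f)=(U_n,f_n)$ and $\rho=\rho_n$. Set
\[
U_{n+1}=U_n+h_{n+1},\qquad f_{n+1}=-Q(h_{n+1},h_{n+1}),\qquad e_{n+1}=[h_{n+1}]_6^{(n+1)}.
\]
Then $\cR(U_{n+1})=-\PP_0f_{n+1}$ and $f_{n+1}|_{t=0}=0$. The inequality $\langle k\rangle^6\le Cs^{-9}e^{s\langle k\rangle^{2/3}}$, with $s=\rho_n-\rho_{n+1}$, gives
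\[
e_{n+1}\le C2^{9n}[h_{n+1}]_0^{(n)}\le C2^{9n}\tn{\pa_tf_n}_{2,1},
\]
where the last norm is taken with $\rho=\rho_n$. By \eqref{P1} and Sobolev embedding in $y$, $\|Q(f,g)\|_{2,1}\le C\|f\|_{6,2}\|g\|_{6,2}$. Hence
\[
e_1\le C_2e_0,\qquad e_{n+1}\le C_22^{9n}e_n^2\quad(n\ge1),
\]
with $C_2$ independent of $n$ and $T$.

Choose $T$ so small that $2^{18}C_2^2e_0\le1$ and $(1+2C_2)e_0\le\delta$. By induction, $e_n\le2^{-9(n-1)}C_2e_0$ for $n\ge1$, and $e_0+\dots+e_n\le\delta$. So every $U_n$ is admissible for $\rho=\rho_n$, and the iteration continues. For $\rho=\tau_0/2$, the sequence $U_n$ converges in $[\,\cdot\,]_6$ to an admissible function $u_p$ with $u_p|_{t=0}=u_0$. Since $f_n\to0$ in $L^2$, we have $\cR(u_p)=0$. \qed

\end{document}
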